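\documentclass[12pt]{article}
\usepackage{amsmath}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\B}{{\cal B}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Lb}{\overline{\Lambda}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf CHARMED BARYON BRANCHING FRACTIONS}
\centerline{\bf FROM A COMPLETE SET OF SUM RULES}
\bigskip

\begin{quote}
The branching fraction $\B(\Lambda_c \to p K^- \pi^+)$ is now known to 2.5\%.
Its counterpart for the $\Xi_c^0$ is uncertain by 19\% and lies a factor 3.4
below the value implied by lattice QCD, while the $\Omega_c$ has no absolute
calibration.  Here we show that charm conservation in the $e^+e^-$ continuum
fixes the branching fractions of all seven weakly decaying singly charmed
hadrons.  Events tagged by an anticharmed hadron and any accompanying
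antibaryons obey sum rules linear in the inverse branching fractions.  We prove
that the solution is unique if seven allowed channels have nonzero rates, and
we find the estimator of least variance.  No form factor, flavor SU(3)
relation, fragmentation model, or fit to a recoil-mass peak is needed.  Under
stated assumptions about tagging, existing Belle and Belle II data should
calibrate the $\Lambda_c$ to 1.8--2.0\% and the $\Xi_c$ to 7--12\%.  These
figures are forecasts, not measurements.
\end{quote}

\leftline{PACS numbers: 14.20.Lq, 13.30.Eg, 13.66.Bc, 13.87.Fh}
\bigskip

\section{INTRODUCTION}

Most measurements of charmed baryon decays are ratios.  One absolute number per
species converts them to branching fractions, and the same number enters
studies of bottom baryons and of heavy-quark fragmentation.  When this number
was uncertain by 26\% for the $\Lambda_c$, Rosner \cite{Rosner} proposed to
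obtain it from a lattice calculation of $\Lambda_c \to \Lambda e^+ \nu_e$.  He
also suggested repeating the CLEO antiproton-tag analysis \cite{Jaffe} with
larger samples.  The lattice rate is now known to 5\% \cite{Meinel}, and direct
measurement has reached 2.5\% \cite{BES}.  For the $\Xi_c$, however, the lattice
and direct calibrations disagree by more than a factor of three \cite{Farrell}.

In this paper we derive a calibration which covers every species and uses no
hadronic matrix element.  Existing model-independent methods need a sample in
which the undetected charmed hadron has a known identity.  At a $B$ factory that
requirement discards nearly all tagged events.  We show that it can be dropped:
samples of unknown composition determine their own compositions together with
the branching fractions.  The results are a set of sum rules, a proof that the
set is complete, and a closed expression for the best attainable statistical
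error.  We analyze no events and obtain no new value of a branching fraction.

Section II reviews existing calibrations and related ideas.  The sum rules are
derived in Section III, their completeness is proved in Section IV, and the
optimal precision is found in Section V.  Section VI estimates the reach of
present data.  Section VII summarizes.

\section{PRESENT CALIBRATIONS}

\subsection{The $\Lambda_c$}

The two leading determinations are
\begin{equation} \label{eq:lc}
\B(\Lambda_c \to p K^- \pi^+) = \left\{ \begin{array}{ll}
(6.61 \pm 0.11 \pm 0.12)\% & \mbox{BESIII \cite{BES}}~, \\
(6.84 \pm 0.24^{+0.21}_{-0.27})\% & \mbox{Belle \cite{Zupanc}}~.
\end{array} \right.
\end{equation}
BESIII works near threshold, where a reconstructed $\Lb_c$ guarantees a
$\Lambda_c$.  Belle fits the $\Lambda_c$ peak in the mass recoiling against
$D^{(*)-} \bar p \pi^+$, finding 36447 tags and $1359 \pm 45$ decays.  Methods
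for hadron colliders have been proposed in Refs.\ \cite{Contu}.

\subsection{The $\Xi_c$ and $\Omega_c$}

The $\Xi_c$ scales come from small samples of $B$ decays \cite{Li}.  The value
in use is $\B(\Xi_c^0 \to \Xi^- \pi^+) = (1.43 \pm 0.27)\%$ \cite{PDG}, and the
error for the $\Xi_c^+$ exceeds 40\%.  Lattice QCD gives $\B(\Xi_c^0 \to \Xi^-
e^+ \nu_e) = (3.58 \pm 0.12)\%$ \cite{Farrell}.  Division by the measured ratio
0.73 of this mode to $\Xi^- \pi^+$ \cite{LiSL} would instead give
$\B(\Xi_c^0 \to \Xi^- \pi^+) \simeq 4.9\%$.  We know of no absolute measurement
for the $\Omega_c$.

\subsection{Antibaryon tags}

The closest earlier work is method (d) of Dunietz \cite{Dunietz}.  He observed
that an antiproton opposite an anticharmed hadron cannot be a product of charm
decay, and that it usually signals a $\Lambda_c$.  He proposed to measure the
charmed-meson admixture and to infer the $\Xi_c$ and $\Omega_c$ admixtures from
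flavor SU(3).  CLEO \cite{Jaffe} carried out such an analysis with a 26\% error,
relying on simulation for the $\Xi_c$ share.  Dunietz also applied charm
conservation to fixed-target production asymmetries, and Bigi \cite{Bigi}
suggested $\Lb$ tags to enrich $\Xi_c$ samples in $B$ decays.  That the partners
of a conserved charge sum to unity is the familiar normalization of balance
functions \cite{Balance}.

The tag equation of Refs.\ \cite{Dunietz,Jaffe} contains four unknown baryon
branching fractions, and outside information was needed for three of them.  Our
contribution is to close that system using the data alone and to solve it
optimally.

\section{SUM RULES FOR TAGGED EVENTS}

\subsection{Antibaryons in charm decay}

We first check Dunietz's observation for all seven species,
\begin{equation}
H = D^0,~D^+,~D_s^+,~\Lambda_c^+,~\Xi_c^+,~\Xi_c^0,~\Omega_c^0~,
\end{equation}
with masses from Ref.\ \cite{PDG}.  A baryon which emits an antibaryon must also
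emit two baryons.  This requires $3m_p = 2815$ MeV, more than $M(\Omega_c) =
2695$ MeV.  A meson needs $2m_p = 1877$ MeV, more than $M(D^0)$ or $M(D^+)$.  The
$D_s$ has 92 MeV to spare, too little for an additional pion or muon, or for a
hyperon in place of a nucleon.

Thus no charm decay yields an antihyperon.  The only source of antiprotons is
$D_s^+ \to p \bar p e^+ \nu_e$, whose branching fraction is below
$2.0 \times 10^{-4}$ \cite{Dspp} and is predicted to be at most of order
$10^{-8}$ \cite{Cheng}.  We neglect it.  Antineutrons will not be used.

\subsection{Derivation}

A {\it tag} is a reconstructed anticharmed hadron, either alone or with one or
more antibaryons detected anywhere in the event.  (Charge conjugates are
implied.)  Tags are sorted into classes $z$ according to any function of the
species and momenta of these particles.  Let $w_z$ be the number of tags of
class $z$ in an event.  Additional pions, kaons, or protons may be neither
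required nor vetoed, since they can come from charm decay.

Choose a reference mode for each species, with branching fraction $\B_H$ and
efficiency $\epsilon_H$.  Let $m_H = 1/\epsilon_H$ if that decay is
reconstructed in the event, and $m_H = 0$ otherwise.  The efficiency may depend
on kinematics.  We make three assumptions:
\begin{itemize}
\item[(a)] A tagged event contains only one pair of open charm and anticharm
hadrons.
\item[(b)] False tags and false reference decays have been subtracted.
\item[(c)] The charm decay and the rest of the event are detected independently.
For a reference decay, the weight $m_H$ averages to one at each momentum and
polarization of the parent.
\end{itemize}
None of these concerns the relative production of different species.  Define
the expected yields
\begin{equation}
N_z = \Big\langle \sum_{\rm events} w_z \Big\rangle~, \qquad
Y_{zH} = \Big\langle \sum_{\rm events} w_z \, m_H \Big\rangle~.
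\end{equation}
Then for every class
\begin{equation} \label{eq:sr}
N_z = \sum_H \frac{Y_{zH}}{\B_H}~.
\end{equation}

To prove this, take an event with $w_z \ne 0$.  It contains an anticharmed
hadron.  By charm conservation and (a) it contains one charm quark in open form,
which decays inside a hadron $h$ of one of the seven species.  Let $\chi_H = 1$
if that species is $H$, and $\chi_H = 0$ otherwise.  Since $w_z = \sum_H w_z
\chi_H$ in every event,
\begin{equation} \label{eq:part}
N_z = \sum_H N_{zH}~, \qquad
N_{zH} \equiv \Big\langle \sum_{\rm events} w_z \, \chi_H \Big\rangle~.
\end{equation}

Now hold fixed everything in the event except the decay of $h$ and the detection
of its products.  Call this information $F$.  It determines $\chi_H$.  It also
determines $w_z$, by (c) and because no particle in the tag can descend from
$h$.  The information $F$ may leave $h$ polarized, but partial widths do not
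depend on spin orientation.  The probability of the reference decay is therefore
$\B_H$, and (c) gives $\langle m_H \,|\, F \rangle = \B_H \chi_H$.  Multiplying
by $w_z$ and averaging over $F$, we obtain
\begin{equation} \label{eq:Y}
Y_{zH} = \B_H N_{zH}~.
\end{equation}
Equations (\ref{eq:part}) and (\ref{eq:Y}) imply Eq.\ (\ref{eq:sr}).

The two charm jets were not assumed to fragment independently, and in fact they
do not \cite{Bornheim}.  Initial-state radiation, feed-down from excited states,
and the antibaryon detection efficiency affect only the $N_{zH}$, which have
dropped out.

\subsection{Corrections}

Decays such as $\Xi_c^0 \to \Lambda_c \pi^-$ preserve charm.  Our definition of
$h$ treats them as part of production.  If their total branching fraction is
$b_H$, Eq.\ (\ref{eq:sr}) determines $\hat \B_H = \B_H/(1-b_H)$, from which
\begin{equation}
1/\B_H = 1/\hat \B_H + b_H/\B_H~.
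\end{equation}
The last term is a ratio measurable without tags.  It vanishes for the
$\Lambda_c$ and is $0.38 \pm 0.06$ for $\Xi_c^0 \to \Lambda_c \pi^-$ relative to
$\Xi^- \pi^+$ \cite{Tang}.  We drop the hat from now on.

At the $\Upsilon(4S)$, a $\Db$ momentum above about 2.5 GeV in the
center-of-mass frame removes $B \overline{B}$ events.  It also limits the mass
recoiling against the $\Db$ to 7.03 GeV.  The lightest recoil containing an
antibaryon and a second open charm pair is $\Lambda_c \Lb_c D$, at 6.44 GeV.
Little phase space thus remains for violations of (a) in the antibaryon classes.
Violations of (c) are treated at the end of Section V.

\section{COMPLETENESS OF THE SUM RULES}

Equations (\ref{eq:sr}) determine all the $1/\B_H$ if and only if the matrix $Y$
has rank seven.  This is not automatic.  If the jets fragmented independently,
all classes defined by the anticharmed hadron alone would have the same
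composition, and the rank would be one.  We now show that thresholds guarantee
full rank, whatever the dynamics of fragmentation.

Consider the tags in Table \ref{tab:win}, with antibaryons which do not come
from weak decays.  The system recoiling against each tag has unit charm and
definite baryon number $B$, charge $Q$, and strangeness $S$.  The table gives
the lightest species with these quantum numbers.  It also gives the lightest
state with the same quantum numbers which contains a different species.  Define
a class by requiring the recoil mass to lie below that state.

\begin{table}
\caption{Seven classes which establish that $Y$ has full rank.
\label{tab:win}}
\begin{center}
\begin{tabular}{l c l l c} \hline \hline
Tag & Recoil $(B,Q,S)$ & Species & Competing state & Mass (GeV) \\ \hline
$\Db^0$ & $(0,0,0)$ & $D^0$ & $D^+ \pi^-$ & 2.009 \\
$D^-$ & $(0,1,0)$ & $D^+$ & $D^0 \pi^+$ & 2.004 \\
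$D_s^-$ & $(0,1,1)$ & $D_s^+$ & $D^0 K^+$ & 2.358 \\
$\Db^0 \bar p$ & $(1,1,0)$ & $\Lambda_c^+$ & $D^0 p$ & 2.803 \\
$D^- \Lb$ & $(1,1,-1)$ & $\Xi_c^+$ & $\Xi_c^0 \pi^+$ & 2.610 \\
$\Db^0 \Lb$ & $(1,0,-1)$ & $\Xi_c^0$ & $\Xi_c^+ \pi^-$ & 2.607 \\
$D^- \overline{\Xi}^+$ & $(1,0,-2)$ & $\Omega_c^0$ & $\Xi_c^+ K^-$ & 2.961 \\
\hline \hline
\end{tabular}
\end{center}
\end{table}

In each class the only charmed hadron left after strong and electromagnetic
decays is the listed species.  A charm-conserving weak decay can turn it only
into a lighter one.  With rows and columns ordered by mass, the $7 \times 7$
matrix $N_{zH}$ is therefore triangular.  A diagonal element is positive if the
tag and the listed species are produced together at a nonzero rate, as in
$e^+ e^- \to \Db^0 \Lb \, \Xi_c^0$.  No selection rule forbids any of these
seven channels, and the $\Db^0 \bar p \Lambda_c$ channel has been seen
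\cite{Zupanc}.  Provided all seven occur, Eq.\ (\ref{eq:Y}) gives
\begin{equation}
\det Y = \prod_H \B_H \, N_{z(H)H} > 0~,
\end{equation}
where $z(H)$ is the class listing $H$.  Further classes cannot lower the rank,
so the solution is unique.

These seven classes are sparsely populated and serve only to prove uniqueness.
An experiment would use all recoil masses and check the rank on the measured
matrix.  Three further consequences follow.

(1) Every term in Eq.\ (\ref{eq:sr}) is nonnegative.  If only the species in a
set ${\cal K}$ have been calibrated, a single class gives a model-independent
bound for any other species:
\begin{equation} \label{eq:bound}
\B_H \ge \frac{Y_{zH}}{N_z - \sum_{K \in {\cal K}} Y_{zK}/\B_K}~.
\end{equation}
A low value of $\B(\Xi_c^0 \to \Xi^- \pi^+)$ can thus be tested with no
knowledge of the $\Omega_c$.

(2) An overall error in $\epsilon_H$ rescales $Y_{zH}$ and the extracted $\B_H$
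by the same factor.  It cancels in $N_{zH}$, and likewise in untagged production
rates measured with the same detector.  Charm fragmentation fractions are then
free of both external branching fractions and overall efficiency factors.

(3) The argument leading to Eq.\ (\ref{eq:Y}) applies to any decay signature.
The corrected yield of primary positrons in class $z$ is $\sum_H N_{zH} \,
\B(H \to X e^+ \nu_e)$.  Since $N_{zH}$ is known and has full rank, the
inclusive semileptonic branching fractions of all seven species are also
determined.

\section{OPTIMAL PRECISION}

Take constant known efficiencies, no background, and $N_z$ independent tags in
each of several disjoint classes.  Let $p_H = \epsilon_H \B_H$, and let $f_{zH}
= N_{zH}/N_z$ be the unknown composition, with $\sum_H f_{zH} = 1$.  A tag is
accompanied by a reconstructed $H$ with probability $f_{zH} p_H$.  Assign it the
residual $r = 1/p_H - 1$ in that case, and $r = -1$ if no charm decay is
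reconstructed.  The mean of $r$ vanishes, which is the sum rule, and its
variance is
\begin{equation}
\sigma_z^2 = \sum_H f_{zH}/p_H - 1~.
\end{equation}
We shall show that for large samples the best attainable covariance of the
fractional errors is
\begin{equation} \label{eq:I}
\left\langle \frac{\Delta \B_H}{\B_H} \, \frac{\Delta \B_K}{\B_K} \right\rangle
= (I^{-1})_{HK}~, \qquad
I_{HK} = \sum_z \frac{N_z f_{zH} f_{zK}}{\sigma_z^2}~.
\end{equation}
The matrix $I$ is invertible whenever $Y$ has full rank.  The argument is an
instance of Chamberlain's bound for conditional moment restrictions
\cite{Chamberlain}, and is short enough to give in full.

To attain Eq.\ (\ref{eq:I}), let $n_{zK}$ be the observed counts and solve the
seven linear equations
\begin{equation} \label{eq:est}
\sum_z \frac{f_{zH}}{\sigma_z^2} \Big( \sum_K n_{zK} x_K - N_z \Big) = 0
\end{equation}
for the estimates $x_K$ of $1/p_K$.  Write $x_K = (1+\delta_K)/p_K$, and let
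$R_z$ be the sum of the residuals in class $z$.  To leading order $n_{zK}/p_K$
may be replaced by $N_z f_{zK}$ in the term proportional to $\delta_K$, so
\begin{equation}
\sum_K I_{HK} \delta_K = - \sum_z f_{zH} R_z/\sigma_z^2~.
\end{equation}
The $R_z$ are independent, with zero mean and variance $N_z \sigma_z^2$.  The
right-hand side thus has covariance $I$, and $\delta$ has covariance $I^{-1}$.
The weights $f_{zH}/\sigma_z^2$ may be taken from a preliminary solution, since
their errors enter at higher order.  Poorly chosen weights cost precision but do
not spoil the consistency of the estimate.

To see that one cannot do better, replace $1/p_H$ by $(1+\delta_H)/p_H$, with
small $\delta_H$.  At the same time multiply the probability of each outcome in
class $z$ by $1 - \tau_z r$, where $r$ is the original residual and
\begin{equation}
\tau_z = \frac{\sum_H f_{zH} \delta_H}
{\sigma_z^2 + \sum_H f_{zH} \delta_H (1/p_H - 1)}~.
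\end{equation}
The probabilities remain normalized because $\langle r \rangle = 0$.  The new
composition is
\begin{equation}
f'_{zH} = f_{zH} (1+\delta_H) \left[ 1 - \tau_z (1/p_H - 1) \right]~,
\end{equation}
which is nonnegative and sums to one by the choice of $\tau_z$.  We have
constructed a family of allowed branching fractions and compositions.  At
$\delta = 0$ the derivative of the log-likelihood of one tag with respect to
$\delta_H$ is $-f_{zH} r/\sigma_z^2$.  The Fisher information of the family is
therefore $I$.  By the Cram\'er--Rao inequality, any estimator which is unbiased
for arbitrary compositions has covariance at least $I^{-1}$.

For one pure class, as at threshold, Eq.\ (\ref{eq:I}) reduces to the binomial
variance $(1-p)/(Np)$.  Each impure class adds a positive semidefinite term to
$I$.  Subdividing a class into parts $i$ cannot lose information either.  Both
$Nf$ and $N\sigma^2$ are additive over the parts, and for any vector $u$ the
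Schwarz inequality gives
\begin{equation} \label{eq:split}
\frac{(\sum_i N_i \, u \cdot f_i)^2}{\sum_i N_i \sigma_i^2} \le
\sum_i \frac{N_i (u \cdot f_i)^2}{\sigma_i^2}~.
\end{equation}
Hence the sum rules are at least as precise as any analysis restricted to pure
recoil-mass windows of the same tags.

Finally, suppose that (c) fails and the $Y_{zK}$ are multiplied by $1 +
\beta_{zK}$.  To first order Eq.\ (\ref{eq:est}) gives the bias
\begin{equation} \label{eq:bias}
\frac{\Delta \B_H}{\B_H} = \sum_{J} (I^{-1})_{HJ} \sum_{z,K}
\frac{N_z f_{zJ} f_{zK}}{\sigma_z^2} \, \beta_{zK}~.
\end{equation}
If $\beta_{zK}$ is independent of $z$, this is just the usual efficiency error
$\beta_H$.  Dependence on $z$ can be tested when there are more than seven
classes, since the system is then overdetermined.

\section{PROSPECTS WITH EXISTING DATA}

\subsection{Statistical errors}

We keep only two antibaryon classes, $\Db \bar p$ ($z=1$, with the antiproton not
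from a hyperon) and $\Db \Lb$ ($z=2$).  By Eq.\ (\ref{eq:split}), finer classes
would help.  To keep the estimate simple, we take the meson branching fractions
as known and set the $\Omega_c$ aside for the moment.  We also use equal untagged
production of $\Xi_c^+$ and $\Xi_c^0$, which follows from isospin, to reduce
their two scales to one.

Belle and Belle II have analyzed $L = 1.4~{\rm ab}^{-1}$ \cite{Mantovano}.  The
visible cross sections of Ref.\ \cite{Niiyama} are $\sigma(\Lambda_c) = 152$ pb,
after rescaling to the BESIII value in Eq.\ (\ref{eq:lc}), and $\sigma(\Xi_c^0)
\B(\Xi^- \pi^+) = 0.376$ pb.  The total for both $\Xi_c$ is then $\sigma_\Xi
\simeq 15$ pb if $\B(\Xi^- \pi^+) = 4.9\%$, and 53 pb if it is 1.43\%.  From the
Belle yields we take $p_\Lambda = 1359/36447 = 0.037$.

The remaining inputs are {\it assumptions}, guided by data where possible.
\begin{itemize}
\item The probability of reconstructing the $\Db$ is $t = 4\%$, with the twelve
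modes of Ref.\ \cite{Zupanc}.  With only two modes, CLEO \cite{Bornheim} found
$(722 + 556)/70199 = 1.8\%$.
\item Backgrounds multiply variances by $\kappa = 3$.  This lies between
$45^2/1359 = 1.5$ for the Belle sample and $(55^2+71^2)/1278 = 6.3$ for the CLEO
$\Lambda_c \Db$ sample.
\item Charmed mesons have $p_H = 0.037$.  The reconstructed $\Xi_c$ signal,
summed over modes and charges, corresponds to $p_\Xi \sigma_\Xi = 0.3$ pb.
Untagged yields relate this sum to the reference modes.
\item The cross sections $s_{zH}$ for producing $H$ with the antibaryon, and the
antibaryon efficiencies $\eta_z$, are those of Table \ref{tab:in}.  The meson
share is larger than the $(11 \pm 2)\%$ found by CLEO \cite{Jaffe} for
antiprotons opposite the $\Db$.
\end{itemize}
These numbers affect the forecast only.  A measurement would determine the
compositions for itself.

\begin{table}
\caption{Assumed cross sections $s_{zH}$ in pb and antibaryon efficiencies.
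\label{tab:in}}
\begin{center}
\begin{tabular}{l c c c c} \hline \hline
Class & Mesons & $\Lambda_c$ & $\Xi_c$ & $\eta_z$ \\ \hline
1: $\Db \bar p$ & 10 & 53 & $0.15\,\sigma_\Xi$ & 0.7 \\
2: $\Db \Lb$ & 6 & 30 & $0.50\,\sigma_\Xi$ & 0.3 \\ \hline \hline
\end{tabular}
\end{center}
\end{table}

Class 1 then contains about $8 \times 10^4$ reconstructed $\Lambda_c$ decays,
compared with 1359 in Ref.\ \cite{Zupanc}.  With $N_z f_{zH} = L t \eta_z
s_{zH}$ and $p_H \ll 1$, Eq.\ (\ref{eq:I}) becomes
\begin{equation}
I_{HK} = \sum_z \frac{s_{zH} s_{zK}}{v_z}~, \qquad
v_z = \frac{\kappa}{L t \eta_z} \sum_J \frac{s_{zJ}}{p_J}~.
\end{equation}
Inverting the $2 \times 2$ baryon block, with $d = s_{1\Lambda} s_{2\Xi} -
s_{1\Xi} s_{2\Lambda}$, we find the fractional errors
\begin{equation}
e_\Lambda = \frac{(s_{2\Xi}^2 v_1 + s_{1\Xi}^2 v_2)^{1/2}}{d}~, \qquad
e_\Xi = \frac{(s_{2\Lambda}^2 v_1 + s_{1\Lambda}^2 v_2)^{1/2}}{d}~.
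\end{equation}
They are evaluated in Table \ref{tab:out}.

\begin{table}
\caption{Forecast errors for $1.4~{\rm ab}^{-1}$.  The quantities $v_z$ and $d$
are in pb$^2$.  Totals include the systematic allowances described in the text.
\label{tab:out}}
\begin{center}
\begin{tabular}{c c c c c c c c} \hline \hline
 & & & & \multicolumn{2}{c}{$\Lambda_c$} & \multicolumn{2}{c}{$\Xi_c$} \\
$\B(\Xi_c^0 \to \Xi^- \pi^+)$ & $v_1$ & $v_2$ & $d$ & Stat. & Total & Stat.
 & Total \\ \hline
4.9\% & 0.139 & 0.241 & 330 & 0.9\% & 1.8\% & 8.6\% & 12\% \\
1.43\% & 0.238 & 1.01 & 1166 & 1.3\% & 2.0\% & 4.7\% & 7\% \\ \hline
\multicolumn{4}{l}{Present \cite{BES,PDG}} & 1.7\% & 2.5\% & & 19\% \\
\hline \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Systematic errors}

The largest systematic errors of Ref.\ \cite{Zupanc} came from the recoil-mass
fit ($^{+1.7}_{-2.9}\%$) and from the dependence of the tag on the $\Lambda_c$
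decay (1.5\%).  Here there is no recoil-mass fit, and the tag contains no
particle which the $\Lambda_c$ could emit.  We retain Belle's errors for tracking
(1.1\%) and proton identification (0.4\%).

Other effects need study with a real detector.  Kaons from charm decay which
fake antiprotons violate (b), and must be subtracted using measured
misidentification rates.  Protons knocked out of detector material contaminate
the charge-conjugate tags.  Charmed hadrons must be counted down to the lowest
momenta, where backgrounds are largest.  For these effects, the remaining
efficiencies, and the meson normalization we allow 1\% for the $\Lambda_c$.  We
allow 5\% for the $\Xi_c$, because an error in the class-2 tag count alone is
magnified by up to a factor of seven in Eq.\ (\ref{eq:bias}).  Both allowances
are assumptions.

The $\Omega_c$ is calibrated in principle, but $\sigma(\Omega_c) \B(\Omega^-
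\pi^+) = 0.015$ pb \cite{Niiyama} is too small for a useful result with present
data.  Assuming $\B(\Omega^- \pi^+) > 1\%$, we take $\sigma(\Omega_c) = (0.75 \pm
0.75)$ pb and assign half of it to class 2.  This adds 0.3\% to the $\Lambda_c$
error, and 6.0\% or 1.7\% to the $\Xi_c$ error in the two cases.

Addition in quadrature gives the totals in Table \ref{tab:out}.  The two
candidate values of $1/\B(\Xi_c^0 \to \Xi^- \pi^+)$ would be measured as $20.4
\pm 2.4$ and $70 \pm 5$, and so would be easily distinguished.

The statistical errors scale as $(\kappa/tL)^{1/2}$.  With the CLEO values $t =
1.8\%$ and $\kappa = 6.3$ they would be 2.2 times larger.  Present data would
then not improve on BESIII for the $\Lambda_c$, and about $6.5~{\rm ab}^{-1}$
would be needed to reproduce the table.  The two $\Xi_c$ values could still be
separated.

\section{CONCLUSIONS}

Charm conservation, together with the absence of antibaryons among the products
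of charm decay, gives a complete calibration of singly charmed hadrons.  The sum
rules (\ref{eq:sr}) hold for arbitrary fragmentation, have a unique solution
under the condition stated in Section IV, and reach the optimal precision
(\ref{eq:I}).  They remove the SU(3) and simulation input from the
antiproton-tag method, extend it to the $\Xi_c$ and $\Omega_c$, and make use of
the inclusive events which recoil-mass analyses discard.

The numerical gains remain to be demonstrated.  On the assumptions of Section
VI, existing data would reduce the $\Lambda_c$ error from 2.5\% to about 2\% and
the $\Xi_c^0$ error from 19\% to about 10\%.  Useful steps would be (1) a
measurement of the $\Db \bar p$ and $\Db \Lb$ yields which fix the reach, (2) a
test of the method on the known $D$ branching fractions, and (3) an application
of the bound (\ref{eq:bound}) to the $\Xi_c^0$.  The outcome would show whether
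the disagreement with lattice QCD in $\Xi_c^0 \to \Xi^- e^+ \nu_e$ is due to the
experimental normalization.

\end{document}
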